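\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\pr{\noindent{\bf Proof. }}
\def\eop{\hfill$\blacksquare$\medskip}
\def\D{\mathbb D}
\def\e{\mathbf e}
\newcommand{\m}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\dist}{\mathrm d}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\begin{document}
\title{The $\mathrm U_5(2^e)$ near decagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\mr L_3(4)$ near octagon of Bishnoi and De Bruyn has thick quads and a line spread which together form the flag geometry of a projective plane. We construct an infinite family of finite near polygons that are related in the same way to generalized quadrangles. For every power $s$ of $2$ we obtain a near decagon of order $(s,s^2+s)$ with full automorphism group $\mr{P\Gamma U}_5(s)$. We then prove that these decagons and the $\mr L_3(4)$ near octagon are the only finite near polygons that are related in this way to a generalized $n$-gon with $n\ge3$.
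\end{abstract}

\section{Introduction}

This paper extends the construction of the $\mr L_3(4)$ near octagon from projective planes to arbitrary finite generalized polygons, and determines all near polygons that arise.

A {\em near polygon} is a connected partial linear space in which each line has exactly one point closest to any given point. It is a {\em near $2d$-gon} if its collinearity graph has diameter $d$. It has {\em order} $(s,t)$ if there are $s+1$ points on each line and $t+1$ lines on each point. A {\em line spread} is a partition of the points into lines, and a {\em quad} is a convex subspace that is a nondegenerate generalized quadrangle. The {\em flag geometry} of a generalized polygon $\Delta$ has the flags of $\Delta$ as points, and the points and lines of $\Delta$ as lines. We say that a near polygon {\em lies over} $\Delta$ if it has a line spread $S$ such that:
\begin{itemize}
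\item[(F1)] every quad is thick and is a union of lines of $S$;
\item[(F2)] every line is contained in a quad;
\item[(F3)] the lines of $S$ and the quads form the flag geometry of $\Delta$.
\end{itemize}
Then $S$ consists of the lines that lie in two quads. In these terms, Bishnoi and De Bruyn proved the following.

\begin{prop}[{\cite[Theorem 1.2]{BD2}}]\label{old}
The $315$ central involutions of $\mr L_3(4){:}2^2$ are the points of a near octagon of order $(2,4)$ that lies over $\mr{PG}(2,4)$. Its quads are isomorphic to $W(2)$.
\end{prop}

They placed this geometry and the $\mr G_2(4)$ near octagon of \cite{BD1} in a common family, and left open whether the family has other nontrivial members. De Bruyn \cite{DB2} studied the more general {\em polygonal triples}, in which a spread and a set of quads form a given near polygon. Besides several nonexistence results, he proved that the two near octagons are the only ones with quads $W(2)$ for which this near polygon is $\mr H(4)^D$ or the flag geometry of $\mr{PG}(2,4)$.

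Our first result is an infinite family, which to our knowledge is new.

\begin{theo}\label{exist}
For every $s=2^e\ge2$ there is a near decagon $\D_s$ of order $(s,s^2+s)$, with $(s+1)(s^2+1)(s^3+1)(s^5+1)$ points, that lies over the Hermitian quadrangle $H(4,s^2)$. The two quads through each point are isomorphic to $W(s)$ and $Q(5,s)$.
\end{theo}

The smallest member has order $(2,6)$ and $4455$ points. Our second result is the converse. It assumes nothing about the gonality, the orders, the quads or the automorphisms.

\begin{theo}\label{class}
A finite near polygon lies over a generalized $n$-gon with $n\ge3$ if and only if it is isomorphic to the $\mr L_3(4)$ near octagon or to some $\D_s$.
\end{theo}

\begin{theo}\label{aut}
The full automorphism group of $\D_s$ is $\mr{P\Gamma U}_5(s)$. It is transitive on points.
\end{theo}

Theorem \ref{exist} is proved in Section \ref{con}. In Section \ref{fam} we find the possible quads. This is the only step that uses the classification of finite simple groups, through the list of $2$-transitive groups. Theorems \ref{class} and \ref{aut} are proved in Sections \ref{cl} and \ref{au}. No computer calculation is needed. We do not classify near polygons in which the spread and the quads form a {\em thick} generalized polygon, as they do in the $\mr G_2(4)$ near octagon.

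Several ideas are borrowed. Permutations of a spread line induced by closed paths are the tool behind the glued near hexagons of \cite{DB1}. The connectivity argument in Lemma \ref{null} is Brouwer's \cite{Br}. Proposition \ref{local} is close in spirit to the classification of antipodal distance-transitive covers in \cite{GLP}. The dimension count of Section \ref{cl} adapts the Hecke algebra method of \cite{KS} and the Haemers--Roos inequality \cite{HR}.

\section{Preliminaries}

Basic facts on generalized polygons can be found in \cite{PT,VM}. We regard a thick generalized $n$-gon $\Delta$, $n\ge3$, as its incidence graph. So there are two {\em kinds} of vertices, flags are edges, and {\em apartments} are $2n$-cycles. Let $\Omega_v$ be the set of flags at the vertex $v$. Two flags are adjacent if they share a vertex, and a {\em gallery} is a walk for this adjacency.

Any two flags lie in an apartment. They are joined by one minimal gallery, or by two if they are opposite. Each $\Omega_v$ has a unique flag nearest to a given flag. A path of length $n+1$ lies in a unique apartment. If $v,w$ are opposite, the {\em perspectivity} $\Omega_v\to\Omega_w$ maps $x$ to the last flag $x'$ of the path of length $n$ from $v$ to $w$ that starts with $x$. Products of perspectivities are {\em projectivities}. Two vertices of the same kind have a common opposite.

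If $\Delta$ is finite of order $(q,r)$, then $n\in\{3,4,6,8\}$, and $2qr$ is a square if $n=8$. The second largest eigenvalue of $\Delta$ has square $q+r+2\sqrt{qr}\cos(2\pi/n)$. A thick generalized quadrangle of order $(s,t)$ satisfies $t\le s^2$, $s\le t^2$ and $s+t\mid st(s+1)(t+1)$.

\medskip
A {\em connection} on $\Delta$ consists of a set $F_x$ for each flag $x$, and bijections $\tau_{xy}=\tau_{yx}^{-1}:F_x\to F_y$ for adjacent flags. Permutations and the maps $\tau_{xy}$ act on the right. The product of these maps along a closed gallery is its {\em holonomy}. The connection is {\em flat} if all apartments have trivial holonomy. In that case we define $\tau_{xy}$ for all $x,y$ by a minimal gallery. Let $\Gamma_v$ be the graph on $\bigcup_{x\in\Omega_v}F_x$ with edges $\{p,p\tau_{xy}\}$. We call the connection {\em quadrangular} if each $\Gamma_v$ is obtained from the collinearity graph of a thick generalized quadrangle $Q_v$, with line spread $\{F_x:x\in\Omega_v\}$, by deleting the edges inside the spread lines. We identify this spread with $\Omega_v$.

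\begin{lemma}\label{dict}
Near polygons over $\Delta$ correspond to flat quadrangular connections on $\Delta$. They have diameter $n+1$ and their quads are the $Q_v$.
\end{lemma}
\pr
Given the near polygon, let the $F_x$ be the lines of $S$, and let $\tau_{xy}$ be given by collinearity. The points of $F_y$ nearest to $p\in F_x$ are the ends of the lifts of the minimal galleries from $x$ to $y$. There is only one such point, so the connection is flat.

Conversely, take the points and lines of all $Q_v$. For $p\in F_x$ and $p'\in F_y$, the distance $\dist(p,p')$ is $\dist(x,y)$ if $p'=p\tau_{xy}$, and $\dist(x,y)+1$ otherwise. If $g\in\Omega_v$ is nearest to $x$, it follows that
\[ \dist(p,p')=\dist(x,g)+\dist(p\tau_{xg},p')\qquad(p'\in Q_v). \]
So we have a near polygon of diameter $n+1$ in which each $Q_v$ is a quad. Two points at distance $2$ that are not in a common $Q_v$ have only one common neighbour. Hence there are no other quads.
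\eop

Fix a flat connection. For distinct $x,y,z\in\Omega_v$ put $c(x,y,z)=\tau_{xy}\tau_{yz}\tau_{zx}$. For a perspectivity, flatness gives $\tau_{xy}\tau_{yy'}=\tau_{xx'}\tau_{x'y'}$. So the maps $\tau_{xx'}$ form an isomorphism $\Gamma_v\to\Gamma_w$, and {\em every projectivity lifts to an isomorphism} in this way.

Let $\Sigma=(v_0,\ldots,v_{2n-1})$ be an apartment, with indices modulo $2n$. Identify all $F_x$, $x\in\Sigma$, with one set $F$. Let $C_i$ and $R_i$ be the sets of holonomies of the closed galleries of odd and of even length, respectively, that lie in $\Omega_{v_i}$ and start at a flag of $\Sigma$. Then $R_i\le\mr{Sym}(F)$, and $C_i$ is a coset of $R_i$.

\begin{lemma}\label{walls}
\begin{itemize}
\item[$(a)$] $C_{i+n}=C_i$, and $c^{-1}C_{i+j}c=C_{i-j}$ for $c\in C_i$. In particular the groups $R_i$ normalize each other.
\item[$(b)$] Let $x\in\Sigma$ and let $y,z\in\Omega_v$ be distinct. If $\dist(x,y)\ne\dist(x,z)$, then $\tau_{xy}\tau_{yz}\tau_{zx}=1$. Otherwise this element lies in some $C_i$ with $v_i$ of the same kind as $v$.
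\item[$(c)$] The group of all holonomies at $x\in\Sigma$ is generated by $C_0\cup C_1$.
\end{itemize}
\end{lemma}
\pr
$(a)$ The first claim follows by lifting the perspectivity. For $y\in\Omega_{v_i}$ and $0<j<n$, follow the path from $v_i$ to $v_{i+n}$ that starts with $y$. Let $D_j(y)\subseteq\mr{Sym}(F_y)$ be the set of odd holonomies at its $j$-th vertex, carried back along the path. Any two of these paths form an apartment. By the first claim, $\tau_{yz}$ therefore carries $D_j(y)$ to $D_{n-j}(z)$. So a closed gallery of odd length interchanges $C_{i+j}$ and $C_{i+n-j}=C_{i-j}$.

$(b)$ Consider the union in $\mr{Sym}(F_x)$ of the $C_i$ with $v_i$ of a given kind. By $(a)$, it is the same for two apartments that share a path of length $n$ containing $x$. Any two apartments $\Sigma,\Sigma'$ through $x$ are linked by a chain of such pairs. Indeed, take an end $w$ of their common path through $x$, the next flag of $\Sigma'$ at $w$, and the half of $\Sigma$ that starts at $w$ and contains the common path. These lie in an apartment that shares a longer path with $\Sigma'$. So the union does not depend on $\Sigma$.

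Now let $g\in\Omega_v$ be nearest to $x$. The element in question is trivial if $g\in\{y,z\}$, and is $\tau_{xg}c(g,y,z)\tau_{gx}$ otherwise. Use an apartment through $x$ and $g$.

$(c)$ Each holonomy at $x$ is a product of elements as in $(b)$. By $(a)$, all $C_i$ lie in $\langle C_0,C_1\rangle$.
\eop

\section{The $\mr U_5(2^e)$ near decagon}\label{con}

For a prime power $s$ we write $k=\mathbb F_s$ and $K=\mathbb F_{s^2}$. The group $K^*/k^*$ is cyclic of order $s+1$. In this section $s$ is even, so squaring is an automorphism of this group.

Let $\kappa$ be a nondegenerate Hermitian form on $K^5$. Its totally isotropic subspaces form $\Delta=H(4,s^2)$. Consider the ordered bases $(u,v)$ of the totally isotropic $2$-spaces, and form classes $[u,v]$ by the rule
\[ [u,v]=[\alpha u,\beta v+\gamma u]\qquad(\alpha,\beta\in K^*,\ \beta/\alpha\in k^*,\ \gamma\in K). \]
For a flag $x$, let $F_x$ be the set of the $s+1$ classes $[u,v]$ with $x=(\langle u\rangle,\langle u,v\rangle)$. Define a connection as follows.
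\begin{itemize}
\item Between two flags on a line, $[u,v]\mapsto[v,u]$.
\item Between two flags on a point, $[u,v]\mapsto[u,w]$, where $w$ is scaled so that $\kappa(v,w)\in k^*$.
\end{itemize}
In the first rule $v$ is chosen on the second point, and the rule is well defined because $\beta/\alpha\in k^*$ is symmetric in $\alpha,\beta$. In the second rule $\kappa(v,w)\ne0$, as there are no totally isotropic $3$-spaces. That rule is well defined because $\kappa(\alpha v,\alpha w)=\alpha^{s+1}\kappa(v,w)$.

\begin{lemma}\label{quads}
This connection is quadrangular, with $Q_L\cong W(s)$ for every line $L$ and $Q_P\cong Q(5,s)$ for every point $P$.
\end{lemma}
\pr
Fix a determinant form on $L$. Replacing $(u,v)$ by $(\alpha u,\alpha v)$ multiplies $\det(u,v)$ by $\alpha^2$. So each class over $L$ has a representative with $\det(u,v)\in k^*$, and for such a representative $k^*u$ is uniquely determined. This identifies the classes over $L$ with the points of $\mr{PG}(3,s)$. The points $k^*u$ and $k^*w$ are adjacent in $\Gamma_L$ when $\det(u,w)\in k^*$, and lie in the same $F_x$ when $\det(u,w)=0$. Together this is orthogonality for the nondegenerate alternating $k$-bilinear form $\det(u,w)+k\in K/k$. So we obtain $W(s)$.

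Fix $u$ with $P=\langle u\rangle$. The classes $[u,v]$ correspond to the singular points of the elliptic quadratic form $v\mapsto\kappa(v,v)$ on the $6$-dimensional $k$-space $P^\perp/P$. Its polar form $\kappa(v,w)+\kappa(v,w)^s$ vanishes exactly when $\kappa(v,w)\in k$, since $s$ is even. So we obtain $Q(5,s)$.
\eop

\begin{lemma}\label{flat}
This connection is flat.
\end{lemma}
\pr
Let an apartment have the consecutive points $\langle b_i\rangle$, $i\in\mathbb Z/4\mathbb Z$. Choose $b_1,b_2$ arbitrarily, and scale $b_3,b_4$ so that $\kappa(b_1,b_3)=\kappa(b_2,b_4)=1$. Then
\[ [b_i,b_{i+1}]\mapsto[b_{i+1},b_i]\mapsto[b_{i+1},b_{i+2}] \]
for all $i$. So the holonomy fixes the arbitrary element $[b_1,b_2]$.
\eop

Lemma \ref{dict} now gives a near decagon $\D_s$. Each point is on one spread line, on $s$ further lines of $W(s)$ and on $s^2$ further lines of $Q(5,s)$. Since $H(4,s^2)$ has $(s^2+1)(s^3+1)(s^5+1)$ flags, Theorem \ref{exist} follows.

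\section{A family of near polygons}\label{fam}

In this section and the next, we fix a finite near polygon over a generalized $n$-gon $\Delta$, $n\ge3$, together with its connection. All lines have the same size $s+1$. If $Q_v$ has order $(s,t)$, then $|\Omega_v|=st+1\ge5$. Vertices of the same kind have isomorphic quads, because projectivities lift. An automorphism of $Q_v$ will always mean one that preserves the spread.

In $\Gamma_v$, two adjacent points have $s-1$ common neighbours. Two other distinct points have none if they are in the same $F_x$, and $t-1$ otherwise. This has three consequences.
\begin{itemize}
\item $\Gamma_v$ is connected and not bipartite. So the automorphisms fixing every spread line act semiregularly on the points.
\item For fixed $x,y$, every point of $F_x$ is mapped to every point of $F_x$ by some $c(x,y,z)$.
\item On functions with sum $0$ on each $F_x$, the adjacency operator $T$ of $\Gamma_v$ satisfies
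\begin{equation}\label{quadr} (T-s)(T+t)=0. \end{equation}
\end{itemize}

\begin{lemma}\label{null}
For $x\in\Omega_v$, the group $U_x$ of automorphisms of $Q_v$ that fix $F_x$ pointwise is transitive on $\Omega_v\setminus\{x\}$.
\end{lemma}
\pr
Write $x=\{b,v\}$ and choose a flag $x_0=\{a,b\}\ne x$. Let $(q,r)$ be the order of $\Delta$. The flags opposite $x_0$ are the edges of an induced biregular subgraph with valencies $q,r$. If it were disconnected, interlacing would give $qr<(\sqrt q+\sqrt r)^2$, which is false for $q,r\ge4$. So any two apartments through $x_0$ are linked by a chain in which consecutive apartments share a path of length $n$ that starts with $x_0$.

Number such apartments with $v_0=a$ and $v_1=b$. Put $x_\Sigma=\{v_1,v_2\}$ and $y_\Sigma=\{v_2,v_3\}$. Consecutive apartments $\Sigma,\Sigma'$ share either $v_2$ or $v_{n+2}$, together with both flags at that vertex. Use the identity in the first case, and the lift of $v_2\to v_{n+2}\to v_2'$ in the second. In either case we get an isomorphism $Q_{v_2}\to Q_{v_2'}$ that maps $y_\Sigma$ to $y_{\Sigma'}$ and acts on $F_{x_\Sigma}$ as $\tau_{x_\Sigma x_0}\tau_{x_0x_{\Sigma'}}$. Now compose these along a chain from an apartment through $x_0,x,y$ to one through $x_0,x,y'$.
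\eop

\begin{prop}\label{local}
Each $Q_v$, with its spread, is of one of the following types.
\begin{itemize}
\item[{\rm(W)}] $t=s$. The points are the sets $k^*u$ with $0\ne u\in K^2$, and adjacency in $\Gamma_v$ is given by $\det(u,w)\in k^*$.
\item[{\rm(U)}] $t=s^2$. The points are the sets $k^*u$ with $u\ne0$ isotropic in a Hermitian space $(K^3,\kappa)$, and adjacency is given by $\kappa(u,w)\in\lambda k^*$ for a fixed $\lambda$ with $\lambda^2\in k^*$.
\item[{\rm(A)}] $t=s+2$, $s\ge3$, and an abelian group of automorphisms acts regularly on each spread line.
\end{itemize}
In {\rm(W)} and {\rm(U)} the spread lines are given by the $1$-spaces over $K$. All automorphisms are induced by $K$-semilinear maps in {\rm(W)}, and by semilinear isometries in {\rm(U)}.
\end{prop}
\pr
Let $G=\langle U_x:x\in\Omega_v\rangle$, and let $Z$ be the kernel of $G$ on $\Omega=\Omega_v$. Then $|Z|$ divides $s+1$. Also $Z$ is central, since $[Z,U_x]\le Z\cap U_x=1$. The group $G/Z$ is $2$-transitive on $\Omega$.

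{\em A normal subgroup $N$ of $G$ that is transitive on $\Omega$ is transitive on points.} Indeed, each $N$-orbit meets $F_x$ and is therefore $U_x$-invariant. So the neighbours of any point of $\Gamma_v$ lie in one $N$-orbit, and $\Gamma_v$ is connected and not bipartite.

Suppose $G/Z$ is affine, of degree $st+1=p^b$. The preimage of its socle is nilpotent. Taking its Sylow $p$-subgroup as $N$, we see that $N\cap Z$ is regular on $F_x$. So $s+1=p^a$. From $s\mid p^b-1$ we get $a\mid b$, and from $2\le t\le s^2$ we get $b=2a$. Hence $t=s+2$, and we have (A) if $s\ge3$. If $s=2$, then $Q_v\cong Q(5,2)$ by \cite[5.3.2]{PT}. A generator $\zeta$ of $Z$ satisfies $1+\zeta+\zeta^2=0$ on singular vectors, hence on $\mathbb F_2^6$. It makes this space a Hermitian $\mathbb F_4$-space, which gives (U). All automorphisms normalize $\langle\zeta\rangle$ and so are semilinear isometries.

Suppose $G/Z$ is almost simple. We use the list in \cite[Section 7.4]{Ca}. The image of $U_x$ is normal in the stabilizer of $x$. It is transitive on $\Omega\setminus\{x\}$, with blocks of size $s$ given by the lines through a point of $F_x$. This excludes the socles $A_j$ ($j\ge6$, natural action), $\mr{Sp}_{2d}(2)$ ($d\ge3$), $\mr L_2(11)$ of degree $11$, the Mathieu groups, $\mr{HS}$ and $\mr{Co}_3$. For these, the stabilizer is almost simple and its socle is primitive on the other points (see \cite{At}). The parameter conditions give $st\notin\{6,12,14\}$, which excludes $\mr L_3(2)$, $\mr L_3(3)$ and $A_7$ in degrees $7$, $13$ and $15$.

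For the other groups $\mr L_d(\ell)$, $d\ge3$, the image of $U_x$ contains $\ell^{d-1}{:}\mr{SL}_{d-1}(\ell)$. The only nontrivial blocks of this group are the lines through $x$, with $x$ removed. So $s=\ell$ and $t=1+s+\cdots+s^{d-2}$. Then $t\le s^2$ forces $t=s+1$, which violates the divisibility condition.

In the remaining cases let $N$ be the derived group of the preimage of the socle. It is quasisimple and transitive on points. For $\mr L_2(8)$ of degree $28$ we have $N\cong\mr L_2(8)$ and $s\in\{3,9\}$. This is impossible, as $s+1$ must divide the order $18$ of the stabilizer of $x$.

Otherwise the socle is a group of Lie rank one in its natural action, in characteristic $p$, and $s=p^a$. As $|Z|$ is prime to $p$, the group $N$ is a quotient of $\mr{SL}_2(\ell)$, $\mr{SU}_3(\ell)$, $\mr{Sz}(\ell)$ or ${}^2\mr G_2(\ell)$. The stabilizer of $x$ in this group is an extension of a $p$-group by a cyclic group $H$, of order $\ell^2-1$ in the unitary case and $\ell-1$ otherwise. The $p$-group acts trivially on $F_x$, so $H$ is transitive on $F_x$. The order of $p$ modulo $s+1$ is $2a$. This excludes the Suzuki and Ree groups, for which $\ell$ is an odd power of $p$. Together with $st\le s^3$, it gives $\ell=s^2$ for $\mr{SL}_2(\ell)$ and $\ell=s$ for $\mr{SU}_3(\ell)$.

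The stabilizer of a point is now determined, since $H$ has only one subgroup of index $s+1$. So the points are the sets $k^*u$ in the statement. The orbits on pairs from different spread lines are given by $\det(u,w)k^*$ or $\kappa(u,w)k^*$. Adjacency is a single symmetric orbit. After rescaling $\det$, this gives (W) or (U).

In (W) we have $W(s)$ with a regular spread, and collineations preserving that spread are $K$-semilinear. In (U) with $s\ge3$, all automorphisms normalize $G$ and so induce elements of $\mr{P\Gamma U}_3(s)$ on $\Omega$. The semilinear isometries induce all these elements, and the scalars give all automorphisms that are trivial on $\Omega$.
\eop

We also speak of the type of the vertex $v$. The groups $R_i$ are now known, and each is regular and abelian on $F$.
\begin{itemize}
\item In type (W), identify $F$ with $K^*/k^*$. Then $R_i$ consists of the multiplications, and $C_i$ of the involutions $\xi\mapsto\alpha/\xi$.
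\item In types (U) and (A), holonomies commute with a regular abelian group, so $C_i=R_i$. In type (U) this is the cyclic group of scalars.
\end{itemize}
In all cases, for fixed $x,y$ the elements $c(x,y,z)$ exhaust the odd holonomies at $x$. Note also that $\mr{Aut}(K)$ acts faithfully on $K^*/k^*$, as the order of $p$ modulo $p^a+1$ is $2a$.

\begin{lemma}\label{braid}
Let $a\in C_0$ and $b\in C_1$. If $n=3$ then $aba=bab$, and if $n=4$ then $(ab)^2=(ba)^2$. If $n$ is even, then any three flags at a vertex undergo an even permutation under some product of $n+1$ perspectivities.
\end{lemma}
\pr
Choose third flags at $v_0$ and $v_{n+1}$. With the path $v_{n+1},\ldots,v_{2n}$ they lie in an apartment. Deleting this path from both apartments leaves a closed non-backtracking walk $(w_i)_{i\in\mathbb Z}$ of period $2n+2$, with $w_i=v_i$ for $0\le i\le n+1$. Put $x_i=\{w_i,w_{i+1}\}$. Let $z_i$ be the first flag of the path of length $n-1$ from $w_i$ to $w_{i+n+1}$. It differs from $x_{i-1}$ and $x_i$. The perspectivity $w_i\to w_{i+n}$ maps
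\[ (x_i,z_i,x_{i-1})\mapsto(x_{i+n-1},x_{i+n},z_{i+n}). \]
This preserves the cyclic order of the triples $(x_{i-1},x_i,z_i)$. If $n$ is even, then $w_{n(n+1)}=w_0$, and the last claim follows.

Carry $c(x_{i-1},x_i,z_i)$ along the walk to an element $c_i\in\mr{Sym}(F_{x_0})$. The displayed perspectivity shows that $c_{i+n}=c_i$. Let $h$ be the holonomy of the walk. Making detours through $z_i$ and $z_{i+n+1}$ turns the walk into a product of two apartments. So $c_i^{-1}c_{i+n+1}^{-1}h=1$, that is, $h=c_{i+1}c_i$ for all $i$.

For $n=3$ we get $c_0c_1c_0=c_0c_2c_1=c_1c_0c_1$. For $n=4$ we use $hc_ih^{-1}=c_{i+2}$. It shows that $h^2$ commutes with $c_0$, so $(c_1c_0)^2=(c_0c_1)^2$. The two third flags can be chosen so that $c_0=a$ and $c_{n+1}=b$.
\eop

\section{Classification of the family}\label{cl}

\begin{prop}\label{plane}
If $n=3$, the near polygon is the $\mr L_3(4)$ near octagon.
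\end{prop}
\pr
If $1\in C_1$, then Lemma \ref{braid} gives $C_0=\{1\}$, which is false. So all vertices have type (W), and $(ab)^3=1$ for all $a\in C_0$, $b\in C_1$. Fix $g=ab$, let $h$ generate $R_0$, and put $h_j=g^jhg^{-j}$. Since $h^{\pm1}a\in C_0$, we have $hh_1h_2=h^{-1}h_1^{-1}h_2^{-1}=1$. So $h_1$ commutes with $h$ and lies in $R_0$. Thus $g$ and $b$ normalize $R_0$. As $\mr{Aut}(R_0)$ is abelian and $a,b$ are involutions, $g^2$ centralizes $R_0$, and hence so does $g$. Therefore $h^3=1$ and $s=2$.

So the quads are $W(2)$ and $\Delta\cong\mr{PG}(2,4)$. The uniqueness theorem of De Bruyn \cite{DB2} quoted in the introduction now applies.
\eop

From now on $n=2m$ is even. We write $[X]=1+X+\cdots+X^{m-1}$.

\begin{lemma}\label{eig}
There are functions $f_x$ on $F_x$, with values of modulus $1$ and sum $0$, with the following property. For distinct $x,y\in\Omega_v$, the map $\tau_{xy}$ carries $f_x$ to a multiple of $\overline{f_y}$ if $v$ has type {\rm(W)}, and to a multiple of $f_y$ otherwise.
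\end{lemma}
\pr
The abelian groups $R_i$ normalize each other, so they generate a transitive nilpotent group. A point stabilizer in this group lies in a normal subgroup of prime index. Hence the $R_i$ have a common nonconstant eigenfunction $f$ on $F$, with values of modulus $1$ and sum $0$. The elements of $C_i$ map $f$ to a multiple of $\bar f$ in type (W), and of $f$ otherwise.

Carry $f$ from a flag of $\Sigma$ to $x$ along a minimal gallery, conjugating once for each step at a vertex of type (W). The result $f_x$ does not depend on the gallery, as $n$ is even. Now apply Lemma \ref{walls}$(b)$.
\eop

The next lemma builds a new flat connection that is trivial at the points of $\Delta$. Let the quads at the lines of $\Delta$ have order $(s,t)$, and let $\Delta$ have order $(q,r)$, with $q=st$. For $\theta\in\{s,-t\}$ put
\[ \rho=\theta/q,\qquad\mu=\theta^2/q,\qquad\delta=(q-\mu)/(1+\mu)>0. \]

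\begin{lemma}\label{gram}
For each line $L$, let $a_L$ be a Hermitian matrix on $\Omega_L$ with zero diagonal and other entries of modulus $1$. Suppose that $(a_L-s)(a_L+t)=0$, and that $\omega(x,y,z)=a_L(x,y)a_L(y,z)a_L(z,x)$ is invariant under perspectivities.

Then there is a flat connection, given by complex numbers $\varepsilon(x,y)$ of modulus $1$, that equals $1$ at points and has triangle holonomy $\omega$ at lines. It is real if the $a_L$ are real. Moreover, there are unit vectors $\e_x$ with
\[ \e_x\cdot\e_y=\varepsilon(x,y)\rho^{l(x,y)}, \]
where $l(x,y)$ counts the steps at lines in a minimal gallery. They span a space of dimension $D=(1+\delta)[qr]/[\mu r]$.
\end{lemma}
\pr
Fix a flag $x_0$. For $y,z\in\Omega_L$ put $\varepsilon(y,z)=\omega(g,y,z)$, where $g\in\Omega_L$ is nearest to $x_0$, and the value is $1$ if $g\in\{y,z\}$. This matrix is conjugate to $a_L$ by a diagonal unitary matrix. Apartments through $x_0$ have trivial holonomy.

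Any other apartment has a vertex $v$ with a flag $z$ that is nearer to $x_0$ than all flags of the apartment. The path from $v$ through $z$ to the opposite vertex $w$ splits it into two apartments containing $z$. Their holonomies are trivial by induction. The three holonomies, suitably oriented, have as their product the quotient of the corresponding triangle holonomies at $v$ and $w$, which is $1$. So $\varepsilon$ is flat.

Let $T_1$ and $T_2$ be the matrices of $\varepsilon$ for the steps at lines and at points. Then $(T_1-s)(T_1+t)=0$ and $(T_2-r)(T_2+1)=0$. By flatness, the two alternating products of length $n$ agree. So each element $w$ of the dihedral group of order $2n$ defines a product $T_w$. The Hermitian matrix $E=(\varepsilon(x,y)\rho^{l(x,y)})$ equals $\sum_w\rho^{l(w)}T_w$, where $l(w)$ counts the factors $T_1$. It has $I+\rho T_1$ as a left factor, and also $I+T_2$. Hence $T_1E=\theta E$ and $T_2E=rE$, which gives
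\[ E^2=(1+\mu)(1+r)[\mu r]\,E. \]
So $E$ is a Gram matrix. Its trace is $(1+q)(1+r)[qr]$, and its rank follows.
\eop

Put $V_v=\langle\e_x:x\in\Omega_v\rangle$. This has dimension $1$ if $v$ is a point. For a line $L$, the Gram matrix has eigenvalues $1+\mu$ and $0$, so $\dim V_L=1+\delta$. If $x\in\Omega_L$ is nearest to $y$, then
\begin{equation}\label{proj}
\text{the orthogonal projection of $\e_y$ on $V_L$ is }(\e_y\cdot\e_x)\e_x .
\end{equation}
Choose a point $c$ if $m$ is even, and a line $c$ if $m$ is odd. For each line $L\ne c$ at distance at most $m-1$ from $c$, let $x_L\in\Omega_L$ be the flag towards $c$. By (\ref{proj}), the sum
\begin{equation}\label{sum}
V_c\oplus\bigoplus_L\,(V_L\cap\e_{x_L}^\perp)
\end{equation}
is orthogonal. Its dimension $D_0$ is at most $D$. Counting lines, we find
\begin{align}
n=4:\quad&D_0=1+(1+r)\delta,&&D-D_0=\frac{r\delta(q-\mu r)}{1+\mu r},\label{n4}\\
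n=6:\quad&D_0=1+\delta+(1+q)r\delta,&&D-D_0=\frac{(1+\delta)r^2(q-\mu)(q-\mu^2r)}{[\mu r]},\label{n6}\\
n=8:\quad&D_0=1+(1+r)(1+qr)\delta.\label{n8}
\end{align}

\begin{prop}\label{WW}
The points and lines of $\Delta$ do not all have type {\rm(W)}.
\end{prop}
\pr
Suppose they do. Then $q=r=s^2$, so $n\in\{4,6\}$.

{\em Let $s$ be even.} By Lemma \ref{eig}, the adjacency operators at lines and at points act on $\bigoplus_x\langle f_x,\overline{f_x}\rangle$. After division by $s$ they are involutions, by (\ref{quadr}). By flatness they define a representation of the dihedral group of order $2n$. Every nonidentity element has trace $0$, so $2n$ divides the dimension. But the dimension is once or twice the odd number $(1+q)^2[q^2]$, a contradiction.

{\em Let $s$ be odd.} Let $\eta$ be the quadratic character of $K$. For each line $L$, choose vectors $u_x$ for the spread lines of $Q_L$ and put $a_L(x,y)=\eta(\det(u_x,u_y))$. This is the symmetric Paley conference matrix, so $a_L^2=s^2I$. We have $\omega(x,y,z)=1$ exactly when some line meets $F_x$, $F_y$ and $F_z$. So Lemma \ref{gram} applies. For both $\theta=s$ and $\theta=-s$ we have $\mu=1$, and (\ref{n4}) and (\ref{n6}) give $D=D_0$. Thus (\ref{sum}) is the whole space.

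Choose a neighbour $o$ of $c$. Choose two more flags at $o$ so that they and $\{o,c\}$ have a common transversal in $Q_o$. Their triangle holonomy is then nontrivial and has a fixed point. Let $L,L'$ be lines at distance $m$ from $o$ through these two flags, and let $x\in\Omega_L$ be the flag towards $o$. Let $\m M$ be the set of lines at distance $m-1$ from $c$ and $m$ from $o$. For $M\in\m M$ the lines $L,M,L'$ are pairwise opposite. Let $g_M$ be the projectivity $L\to M\to L'\to L$, which fixes $x$.

The lift of $g_M$ to $Q_L$ acts on $F_x$ as the above triangle holonomy, carried from $o$ to $x$. This action does not depend on $M$. By Proposition \ref{local} it has the form $\xi\mapsto\alpha\xi^\sigma$ on $K^*/k^*$, where $\sigma$ is the field automorphism of the lift. So $\sigma$ and $\alpha k^*$ do not depend on $M$. Use coordinates $\Omega_L=K\cup\{\infty\}$ with $x=\infty$. Since the lift preserves the condition $\det(u,w)\in k^*$, we have
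\[ g_M:y\mapsto\alpha_My^\sigma+\beta_M,\qquad\alpha_M\in\alpha^2k^*. \]

Let $\pi_M$ be the orthogonal projection on $V_M$, and let $\mathbf f\in V_L\cap\e_x^\perp$. By (\ref{proj}), $\mathbf f$ is orthogonal to $V_N$ for every line $N$ at distance at most $m-2$ from $o$. So (\ref{sum}) gives $\mathbf f=\sum_{M\in\m M}\pi_M\mathbf f$. The projection between the spaces of two opposite lines is $\rho^{m-1}$ times an isometry $\e_y\mapsto\pm\e_{y'}$. Applying $\pi_{L'}$ and then $\pi_L$, we obtain
\begin{equation}\label{avg}
\mathbf f=\rho^{m-1}\sum_{M\in\m M}G_M\mathbf f,
\end{equation}
where $G_M$ is an isometry of $V_L$ with $G_M\e_y=\pm\e_{yg_M}$.

Change signs so that $\e_x\cdot\e_y=\rho$ for all $y\in K$. Then $\e_y\cdot\e_z=\rho\eta(y-z)$ for $y\ne z$, and the sign in $G_M$ does not depend on $y$. Let $\chi$ be the canonical additive character of $K$, and put $\mathbf f_b=\sum_{y\in K}\chi(by)\e_y$ for $b\in K^*$. These vectors are orthogonal to $\e_x$ and to each other. Also
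\[ \|\mathbf f_b\|^2=q\Bigl(1+\rho\sum_{y\ne0}\eta(y)\chi(by)\Bigr), \]
so for each $b$ we can choose the sign of $\theta$ to make $\mathbf f_b\ne0$.

The vector $G_M\mathbf f_b$ is a multiple of $\mathbf f_{b^\sigma/\alpha_M}$. By (\ref{avg}), some $M$ therefore has $b^\sigma/\alpha_M=b$. Thus $b^\sigma/b\in\alpha^2k^*$ for all $b\in K^*$. Taking $b=1$ gives $\alpha^2\in k^*$, and then $\sigma=1$. But $\xi\mapsto\alpha\xi$ is either trivial or without fixed points, a contradiction.
\eop

\begin{prop}\label{WU}
We have $n=4$, and the two kinds of vertices have types {\rm(W)} and {\rm(U)}.
\end{prop}
\pr
By Proposition \ref{WW} and duality, we may assume that the lines have type (U) or (A). Define $a_L(x,y)$ by requiring that $\tau_{xy}$ carries $f_x$ to $a_L(x,y)f_y$. By (\ref{quadr}) we have $(a_L-s)(a_L+t)=0$.

The gallery along a perspectivity between lines has $m$ steps at points. So $\omega$ is preserved, unless $m=3$ and the points have type (W). In that case each perspectivity replaces $\omega$ by $\bar\omega$. The last claim of Lemma \ref{braid} then shows that $\omega$ is real, so it is preserved after all.

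Apply Lemma \ref{gram} with $\theta=-t$. Then $\mu=t/s>1$, and $q/\mu=s^2\le r$ by Proposition \ref{local}. So (\ref{n6}) excludes $n=6$. For $t\in\{s+2,s^2\}$ we have $1+\mu^2\le t(t-s)$, which is equivalent to $1+\delta\le\mu\delta$. If $n=8$, this gives
\[ D=\frac{(1+\delta)(1+qr)(1+q^2r^2)}{(1+\mu r)(1+\mu^2r^2)}<\frac{(1+\delta)(1+qr)r^2}{1+\mu r}<\delta r(1+qr)<D_0, \]
a contradiction. So $n=4$. Now (\ref{n4}) gives $r=s^2$, so the points have type (W).

Suppose the lines have type (A). Two spread lines of $Q_L$ have $s+1$ transversals. These are permuted transitively by the abelian group, so they all meet the same $s+1$ spread lines. Call such a set a {\em block}. Then two points of $L$ lie in a unique block, and perspectivities preserve blocks.

Fix noncollinear points $a,b$ of $\Delta$. For $y$ not collinear with $a$ and a line $M$ through $a$, let $y_M$ be the point of $M$ collinear with $y$. Let $Y$ be the set of those $y$ for which $y_M$ is in the block of $a$ and $b_M$ for every $M$. Considering just two lines $M$ shows that $|Y|\le s^2r$. If $y\in Y$, then the block of $y$ and $y_M$, with $y_M$ removed, lies in $Y$. To see this, project it onto the other lines through $a$. So each point of $Y$ has at least $(r+1)(s-1)$ neighbours in $Y$.

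The collinearity graph of $\Delta$ has second eigenvalue $q-1$, so the average valency in $Y$ is at most $q-1+|Y|/(q+1)$. Hence
\[ (s^2+1)(s-1)\le s^2+2s-1+s^4/(s+1)^2. \]
This fails for all $s\ge3$.
\eop

We now choose the duality so that the points have type (U) and the lines have type (W). Then $\Delta$ has order $(s^2,s^3)$.

\begin{prop}\label{H4}
$\Delta\cong H(4,s^2)$.
\end{prop}
\pr
By a theorem of Thas \cite[5.5.1]{PT}, it suffices to show that $|\{X,Y\}^{\perp\perp}|\ge s+1$ for all noncollinear points $X,Y$.

First consider an apartment in which $v_0$ is a point. Let $h$ generate $C_0=R_0$ and let $b\in C_1$. By Lemma \ref{braid}, $h$ commutes with $bhb$. So $b$ normalizes $R_0$, and $C_2=R_0$ by Lemma \ref{walls}$(a)$.

Fix distinct $P,P'\in\{X,Y\}^\perp$, and identify $\Omega_P$ with $\{P,P'\}^\perp$. This set carries the Hermitian unital given by $Q_P$. Let $B$ be its block through $X$ and $Y$. We show that every further point $P''\in\{X,Y\}^\perp$ is collinear with all points of $B$. Then $B\subseteq\{X,Y\}^{\perp\perp}$, as required.

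For each of the $s^2$ points $Z\ne X$ of the line $XP''$, let $g_Z$ be the projectivity $P\to P'\to Z\to P$. As $\Delta$ has no triangles, its fixed set is $\{P,P',Z\}^\perp$. Its lift acts on the spread line of the flag $(P,PX)$ as a triangle holonomy carried over from $X$. This lies in $C_2=R_0$. So the lift is linear, and $g_Z\in\mr{PGU}_3(s)$.

An element of $\mr{PGU}_3(s)$ that fixes three points of the unital is the identity if they are not in a block. If they are in a block, it fixes that block pointwise. So a nontrivial $g_Z$ fixes at most $s$ points besides $X$, and in case of equality its fixed set is a block. Each of the $s^3$ points of $\{P,P'\}^\perp\setminus\{X\}$ is fixed by exactly one $g_Z$. Hence either one $g_Z$ is trivial, and then $Z=P''$, or every fixed set is a block. In both cases $g_{P''}$ fixes $B$ pointwise.
\eop

\begin{prop}\label{uniq}
The number $s$ is even, and the near polygon is isomorphic to $\D_s$.
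\end{prop}
\pr
In a Moufang polygon, the even projectivities of $\Omega_v$ form the group induced by the stabilizer of $v$ in the little projective group (Knarr \cite{Kn}; see \cite[Section 8.4]{VM}). For a flag $x=(P,L)$ of $H(4,s^2)$, the projectivities therefore include $\mr{PGL}_2(s^2)$ on $\Omega_L$ and $\mr{PSU}_3(s)$ on $\Omega_P$. The first group is $3$-transitive, so any three spread lines of $Q_L$ have a transversal. For odd $s$ this fails for $\infty,0$ and a nonsquare. So $s$ is even, and we may take $\lambda=1$ in (U).

Every element of $\mr{P\Gamma L}_2(s^2)$ lifts to an automorphism of $Q_L$, by rescaling as in Lemma \ref{quads}. The lift is unique, because the holonomy group of $Q_L$ is dihedral of order $2(s+1)$ and has trivial centralizer in $\mr{Sym}(F_x)$.

Denote the objects belonging to $\D_s$ by primes. The group $\mr{PSL}_2(s^2)$ is the only subgroup of its isomorphism type in $\mr{P\Gamma L}_2(s^2)$, which is its normalizer in the symmetric group. So the two identifications of $\Omega_L$ with the projective line, given by $Q_L$ and $Q_L'$, differ by an element of $\mr{P\Gamma L}_2(s^2)$. Hence there is an isomorphism $\varphi:Q_L\to Q_L'$ that is the identity on $\Omega_L$. The same argument with $\mr{PSU}_3(s)\le\mr{P\Gamma U}_3(s)$ gives an isomorphism $\psi:Q_P\to Q_P'$ that is the identity on $\Omega_P$. This includes $s=2$, where the groups are $3^2{:}Q_8\le\mr{AGL}_2(3)$.

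Fix another flag $y=(P,L_1)$, and let $z_1,z_2\in\Omega_P\setminus\{x,y\}$. Choose lines $M_i$ at distance $3$ from $P$ through $z_i$. The lift of $L\to M_1\to L_1\to M_2\to L$ acts on $F_x$ as $c(x,y,z_1)^{-1}c(x,y,z_2)$, and likewise for $\D_s$. The map $\varphi$ intertwines these two permutations, by uniqueness of lifts. The map $\psi$ does so as well, since they are holonomies in $\Omega_P$. These permutations exhaust the regular abelian holonomy group of $Q_P$. So on $F_x$ the map $\varphi\psi^{-1}$ centralizes that group and thus belongs to it. Composing $\psi$ with a scalar, we may assume that $\varphi=\psi$ on $F_x$.

Finally, consider the flat connection whose set over a flag $y$ consists of all bijections $F_y\to F_y'$. The bijection $\varphi|_{F_x}$ is fixed by all holonomies in $\Omega_L$ and in $\Omega_P$. By Lemma \ref{walls}$(c)$ it is fixed by all holonomies. So it extends to an isomorphism of the two connections.
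\eop

Theorem \ref{class} follows from Propositions \ref{plane}, \ref{WU}, \ref{H4} and \ref{uniq}, together with Proposition \ref{old} and Theorem \ref{exist}.

\section{Determination of $\mr{Aut}(\D_s)$}\label{au}

An automorphism of $\D_s$ permutes the quads, and hence the lines that lie in two quads. It cannot interchange $W(s)$ and $Q(5,s)$. So we get a homomorphism
\[ \mr{Aut}(\D_s)\to\mr{Aut}(H(4,s^2))=\mr{P\Gamma U}_5(s). \]
Each semilinear isometry $g$ of $\kappa$ acts on $\D_s$ by $[u,v]\mapsto[ug,vg]$. So the homomorphism is onto, and by Witt's theorem the action on points is transitive.

An element of the kernel fixes each $F_x$ and commutes there with the holonomies of the quad $W(s)$. These form a dihedral group of odd degree $s+1$, whose centralizer is trivial. So the kernel is trivial, which proves Theorem \ref{aut}.

\end{document}
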